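\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Cover times of balls in groups]{Cover times of balls\\ in nonamenable groups}
\author{Claude}
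\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J10; 05C81; 20F67}
\keywords{Cover time. Effective resistance. Hyperbolic groups. Uniform spanning trees.}

\begin{abstract}
Consider simple random walk on a ball with $N$ vertices in a Cayley graph of a nonamenable group. We prove that its cover time has order $N\log^2N$ exactly when the first $\ell^2$-Betti number of the group is positive, and has order $N\log N$ under property~(T). For hyperbolic groups we give a formula for the order that holds in all cases. For the fundamental group of a closed hyperbolic manifold it yields $N\log^2N$ in dimension two, $N\log N\log\log N$ in dimension three, and $N\log N$ in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}
This section states the results, compares them with earlier work, and outlines the proofs.

\subsection{Notation and main results}
Fix a nonamenable group $\Gamma$ with identity $o$ and a finite symmetric generating set $S\not\ni o$. Its Cayley graph $X$ joins $x$ to $xs$ for $s\in S$, and has degree $d=|S|$. Write $|x|=\dist(o,x)$ and $V_k=\{x:|x|=k\}$. The ball $B(x,k)$ is viewed as an induced subgraph of $X$, and we set $B_k=B(o,k)$ and $N=|B_n|$. Constants $c,C\in(0,\infty)$, including those implicit in $\asymp$, depend only on $(\Gamma,S)$.

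Simple random walk on $B_n$ moves at each step to a uniformly chosen neighbor inside $B_n$. Let $\CC_n$ be the first time at which it has seen every vertex. The \emph{cover time} is $\tcov(B_n)=\max_x\bE_x\CC_n$, and $\thit(B_n)$ is the largest expected time to go from one vertex to another. The volume of $B_n$ is exponential in its diameter, so the bounds valid for all graphs read
\begin{equation}\label{eq:trivial}
cN\log N\le\tcov(B_n)\le CN\log^2N .
\end{equation}
The problem we treat is to locate the cover time within this range.

The answer depends on a single sequence. With $R_k$ the effective resistance in $B_k$, let
\begin{equation}\label{eq:delta}
\delta_k:=\sum_{s\in S}R_k(o,s)-2,\qquad \Lambda_n:=1+\sum_{k=1}^n\delta_k .
\end{equation}
By Kirchhoff's formula, $2+\delta_k$ is the expected degree of the center in a uniform spanning tree of $B_k$, so we call $\delta_k$ the \emph{excess degree}. It is nonincreasing in $k$. Lyons' formula for the expected degree in the free spanning forest \cite[Section 10.8]{LP} states that
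\begin{equation}\label{eq:betti}
\lim_{k\to\infty}\delta_k=2\beta_1^{(2)}(\Gamma),
\end{equation}
where $\beta_1^{(2)}(\Gamma)\ge0$ is the first $\ell^2$-Betti number.

\begin{theorem}\label{thm:hyp}
If $\Gamma$ is a non-elementary hyperbolic group, then
\[
\tcov(B_n)\asymp\Lambda_n\,N\log N\qquad\text{and}\qquad\thit(B_n)\asymp\Lambda_n\,N .
\]
\end{theorem}

The upper bounds use only nonamenability. In that generality we also have a lower bound, under the doubling condition
\begin{equation}\label{eq:doubling}
\delta_{2k}\ge c\,\delta_k\qquad\text{for all }k\ge1 .
\end{equation}

\begin{theorem}\label{thm:gen}
For every finitely generated nonamenable group,
\[
\tcov(B_n)\le C\Lambda_n\,N\log N,\qquad\thit(B_n)\le C\Lambda_n\,N ,
\]
and $\CC_n/\tcov(B_n)\to1$ in probability, from any starting vertices. If \eqref{eq:doubling} holds, then also
\[
\tcov(B_n)\ge c\,(1+n\delta_n)\,N\log N .
\]
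\end{theorem}

These bounds match when $\sum_k\delta_k<\infty$, by \eqref{eq:trivial}, and when $\delta_k\asymp k^{-\alpha}$ with $0\le\alpha<1$. The lower bounds in Theorem~\ref{thm:hyp} can fail without hyperbolicity, see Remark~\ref{rem:product}. Estimating $\delta_k$ leads to the following.

\begin{corollary}\label{cor:main}
Let $\Gamma$ be nonamenable, with any finite generating set, and let $n\ge2$.
\begin{enumerate}
\item[(a)] If $\beta^{(2)}_1(\Gamma)>0$, then $\tcov(B_n)\asymp N\log^2N$. If $\beta^{(2)}_1(\Gamma)=0$, then $\tcov(B_n)=o(N\log^2N)$.
\item[(b)] If $\Gamma$ has Kazhdan's property $(T)$, then $\tcov(B_n)\asymp N\log N$.
\item[(c)] If $\Gamma$ is the fundamental group of a closed hyperbolic manifold of dimension $q$, then
\[
\tcov(B_n)\asymp
\begin{cases}
N\log^2N,& q=2,\\
N\log N\,\log\log N,& q=3,\\
N\log N,& q\ge4 .
\end{cases}
\]
\end{enumerate}
\end{corollary}

We determine orders only, and not leading constants. We also do not know whether a hyperbolic group can produce an order other than the three listed in (c).

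\subsection{Background and related results}
For a free group with free generators the ball is a tree, whose cover time was found to first order by Aldous \cite{AldousTrees}. Jonasson and Schramm \cite{JS} proved the lower bound $cN\log^2N$ for all planar graphs of bounded degree. This gives the order for planar Cayley graphs, and so contains the case $q=2$ of Corollary~\ref{cor:main}(c) for the standard generators. Kiwi, Schepers and Sylvester \cite{KSS} obtained the same order for random graphs in the hyperbolic plane. These results all lie at the upper end of \eqref{eq:trivial}. We are not aware of earlier work that poses or treats the question for general nonamenable or hyperbolic groups, or for hyperbolic manifold groups of dimension at least three.

Ding, Lee and Peres \cite{DLP} showed that the cover time of a graph is determined, up to constants, by its number of edges and its resistance metric. Our task is therefore to estimate resistances in $B_n$. Sharp estimates exist for finite transitive graphs \cite{TT}, but a positive fraction of $B_n$ lies on its boundary. Nonamenability bounds the \emph{wired} resistances of $X$, whereas a ball has a \emph{free} boundary. On the infinite graph the two agree precisely when there are no nonconstant harmonic Dirichlet functions \cite{BLPS,LP}, and $\delta_k$ measures their discrepancy at distance $k$ from the boundary.

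Adding these discrepancies along a geodesic, by the triangle inequality for flows, bounds the resistances in $B_n$ by $C(1+\sum_{k\le n}\sqrt{\delta_k})^2$. Arguments of this kind suffice at the two ends of \eqref{eq:trivial}. When $\delta_k\asymp1/k$, however, they give only the trivial bound $Cn$. Our main point is that the discrepancies add linearly.

Several ingredients are borrowed. Ozawa \cite{Ozawa} averaged the tensor square of a cocycle along a random walk, and we use a quantitative form of this device in Section~\ref{sec:sobolev}. Truncating a Green function and then applying a Sobolev inequality is a classical method for elliptic equations, see \cite{GW}. Harmonic maps to Hilbert space were used to bound rates of escape in \cite{LeePeres}. Up to a negative factor, $\delta_k$ is the resistance curvature of \cite{DL} at the center of $B_k$. The ultrapower argument in Section~\ref{sec:examples} is a standard one in the theory of property~(T), compare \cite{Shalom}.

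\subsection{Structure of the paper}
Both theorems follow from resistance estimates. Call $A\subset B_n$ \emph{$r$-separated} if $R_n(x,y)\ge r$ for all distinct $x,y\in A$.

\begin{theorem}\label{thm:res}
Let $\Gamma$ be nonamenable.
\begin{enumerate}
\item[(a)] For all $n$ and $x,y\in B_n$, we have $R_n(x,y)\le C\Lambda_n$.
\item[(b)] If \eqref{eq:doubling} holds and $n$ is large, then $B_n$ contains a $cn\delta_n$-separated set of at least $e^{cn}$ vertices.
\item[(c)] If $\Gamma$ is hyperbolic and $n$ is large, then $B_n$ contains a $c\Lambda_n$-separated set of at least $e^{cn}$ vertices.
\end{enumerate}
\end{theorem}

Parts (a) and (b) rest on a Sobolev inequality. Let $(Z_t)$ be the lazy simple random walk on the infinite graph $X$, with holding probability $1/2$, and let $P$ be its transition operator. By Kesten's theorem, the norm $\rho$ of $P$ on $\ell^2(\Gamma)$ is less than $1$. Put
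\[
a_k:=\delta_k+\rho^{k/2},\qquad
\EE_n(g):=\sum_{\{x,y\}\text{ edge of }B_n}\big(g(x)-g(y)\big)^2 .
\]

\begin{proposition}\label{prop:sobolev}
If $k\ge1$ and $B(x,2k)\subset B_n$, then for every $g:B_n\to\bR$,
\[
\min_{b\in\bR}\ \bE_x\big[(g(Z_k)-b)^4\big]\le C\,a_k^2\,\EE_n(g)^2 .
\]
\end{proposition}

Section~\ref{sec:cover} collects facts on flows and derives Theorems~\ref{thm:hyp} and~\ref{thm:gen} from Theorem~\ref{thm:res}. Section~\ref{sec:examples} proves Corollary~\ref{cor:main}. Parts (a) and (b) of Theorem~\ref{thm:res} are proved in Section~\ref{sec:voltage}, using Proposition~\ref{prop:sobolev}, whose proof is in Section~\ref{sec:sobolev}. Part (c) is proved in Section~\ref{sec:hyp}.

\section{From resistance to cover time: Theorems \ref{thm:hyp} and \ref{thm:gen}}\label{sec:cover}

We refer to \cite[Chapters 2 and 9]{LP} for electrical networks. Let
\[
Lf(x)=\sum_{y\sim x}\big(f(y)-f(x)\big),
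\]
with the sum over all neighbors in $X$, so that $P=I+L/(2d)$. Let $p_t$ be the kernel of $P^t$, and $G$ the kernel of $(-L)^{-1}=\frac1{2d}\sum_{t\ge0}P^t$. Then
\begin{equation}\label{eq:decay}
p_t(x,y)\le\rho^t,\qquad G(x,y)\le C\rho^{\dist(x,y)} .
\end{equation}
In particular $\rho^{-n}\le N\le(d+1)^n$, so $\log N\asymp n$.

A \emph{flow} is a square-summable antisymmetric function on the oriented edges of $X$. In the inner product, each unoriented edge is counted once. Set $\nabla f(x,y)=f(x)-f(y)$ and $\dv\theta(x)=\sum_{y\sim x}\theta(x,y)$. Since $\rho<1$,
\begin{equation}\label{eq:gap}
\|u\|_2\le C\|\nabla u\|,\qquad u\in\ell^2(\Gamma).
\end{equation}
Hence $\nabla\ell^2(\Gamma)$ is closed. Its orthogonal complement consists of the divergence-free flows, and we write $Q$ for the orthogonal projection onto the latter. The group acts on flows by left translation, and this action commutes with $Q$.

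If $\theta$ is a unit flow from $x$ to $y$, that is, $\dv\theta=\mathbf 1_x-\mathbf 1_y$, then
\begin{equation}\label{eq:wired}
\theta=Q\theta+\nabla w_{xy},\qquad w_{xy}:=G(x,\cdot)-G(y,\cdot).
\end{equation}
The wired resistance is $R^{\rm w}(x,y):=\|\nabla w_{xy}\|^2=2G(x,x)-2G(x,y)$, and it satisfies $\sum_{y\sim x}R^{\rm w}(x,y)=2$. Let $i^k_{xy}$ be the unit current from $x$ to $y$ in $B_k$, extended by zero to the other edges. By \eqref{eq:wired},
\begin{equation}\label{eq:excess}
\|Qi^k_{xy}\|^2=R_k(x,y)-R^{\rm w}(x,y),\qquad
\delta_k=\sum_{s\in S}\|Qi^k_{os}\|^2\in[0,d].
\end{equation}

We use three general facts about a finite connected graph with edge set $E$ and $N$ vertices. First, the commute time between two vertices equals $2|E|$ times the resistance between them. Second, $\tcov\le(1+\log N)\,\thit$, by \cite{Matthews}. Third, for an absolute constant $c_0>0$ and every $r$-separated set $A$,
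\begin{equation}\label{eq:KKLV}
\tcov\ge c_0\,|E|\,r\log|A| .
\end{equation}
This is the lower bound of \cite{KKLV}. It also follows from \cite{DLP} and Sudakov's inequality.

\begin{proof}[Proof of Theorems~\ref{thm:hyp} and~\ref{thm:gen}]
For $B_n$ we have $|E|\asymp N$. The upper bounds thus follow from Theorem~\ref{thm:res}(a) and the first two facts.

The whole ball is $1/d$-separated, so \eqref{eq:KKLV} gives $\tcov(B_n)\ge cN\log N$. Applying \eqref{eq:KKLV} to the sets of Theorem~\ref{thm:res}(b) and (c) gives the remaining lower bounds on $\tcov(B_n)$. Part (c) and the commute time identity give the lower bound on $\thit(B_n)$. Finitely many values of $n$ are absorbed in the constants.

It remains to prove concentration. If $\lim\delta_k=0$, then $\Lambda_n=o(n)$, so $\thit(B_n)=o(N\log N)$. If $\lim\delta_k>0$, then \eqref{eq:doubling} holds and $\tcov(B_n)\ge cNn^2$, while $\thit(B_n)\le CNn$. In both cases $\thit(B_n)/\tcov(B_n)\to0$. By Aldous' theorem \cite{AldousThr}, this implies $\CC_n/\tcov(B_n)\to1$ in probability.
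\end{proof}

\section{Estimating the excess degree: proof of Corollary \ref{cor:main}}\label{sec:examples}

We give one criterion for each direction. For $\ell\ge1$ define the operator
\[
A_\ell\,\omega=\sum_{\mathfrak c}\ip{\omega}{\chi_{\mathfrak c}}\chi_{\mathfrak c},
\]
where $\mathfrak c$ ranges over the closed walks of length at most $\ell$ in $X$, and $\chi_{\mathfrak c}$ sends one unit of flow along $\mathfrak c$. This operator is bounded and nonnegative, and $A_\ell=QA_\ell Q$. Let $\chi_s$ be the unit flow along the edge $(o,s)$, and set
\[
F_\ell(\lambda)=\sum_{s\in S}\big\|\mathbf 1_{[0,\lambda^2]}(A_\ell)\,Q\chi_s\big\|^2 .
\]

\begin{lemma}\label{lem:upper}
Suppose that $F_\ell(\lambda)=O(\lambda^\alpha)$ as $\lambda\downarrow0$, for some $\ell$ and some $\alpha\in(0,2)$. Then $\delta_k=O(k^{-\alpha})$.
\end{lemma}

\begin{proof}
Fix $M>0$ with $M^2\ge\|A_\ell\|$. For $j\ge1$ the formula
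\[
r_j(t^2)=\frac{\sin\big((2j+1)\arcsin t\big)}{(2j+1)\,t}
\]
defines a polynomial $r_j$ of degree $j$. It satisfies $r_j(0)=1$, and $|r_j(t^2)|\le\min\{1,1/(jt)\}$ for $t\in(0,1]$.

The range of $A_\ell$ is divergence-free, so $r_j(A_\ell/M^2)\chi_s$ is a unit flow from $o$ to $s$. It is supported in $B_{j\ell+1}$. Thomson's principle, \eqref{eq:wired} and \eqref{eq:excess} give
\[
\delta_{j\ell+1}\le\sum_{s\in S}\big\|r_j(A_\ell/M^2)Q\chi_s\big\|^2
\le\int\min\Big\{1,\frac{M^2}{j^2\lambda^2}\Big\}\,dF_\ell(\lambda)=O(j^{-\alpha}).
\]
The claim follows since $\delta_k$ is monotone.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that some $g:\Gamma\to\bR$ satisfies $\EE_k(g)=O(k)$ and $\liminf_k\Var_o g(Z_k)>0$. Then $\delta_k\ge c/k$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:sobolev}, with $x=o$ and $n=2k$, gives $\Var_o g(Z_k)\le Ca_k\EE_{2k}(g)$. Hence $\delta_k+\rho^{k/2}\ge c/k$ for large $k$, and monotonicity takes care of small $k$.
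\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) is immediate from Theorem~\ref{thm:gen} and \eqref{eq:betti}.

\smallskip
(b) It suffices to find $\ell$ such that $F_\ell$ vanishes near $0$. Lemma~\ref{lem:upper} with $\alpha=3/2$ then shows that $\Lambda_n$ is bounded.

Suppose there is no such $\ell$. Then for each $\ell$ there is a divergence-free flow $\omega_\ell$ with $\|\omega_\ell\|=1$ and $\ip{A_\ell\omega_\ell}{\omega_\ell}\le1/\ell$. For a word $\mathbf w$ in the alphabet $S$, let $b_\ell(\mathbf w)\in\ell^2(\Gamma)$ be the function whose value at $x$ is the sum of $\omega_\ell$ along the walk from $x$ labelled by $\mathbf w$. With $\pi$ the right regular representation,
\begin{gather*}
b_\ell(\mathbf w\mathbf w')=b_\ell(\mathbf w)+\pi(\mathbf w)b_\ell(\mathbf w'),\\
\sum_{s\in S} b_\ell(s)=0,\qquad\sum_{s\in S}\|b_\ell(s)\|^2=2 .
\end{gather*}
If $\mathbf w$ represents $o$, then $\|b_\ell(\mathbf w)\|^2\le1/\ell$ for all large $\ell$. So in an ultrapower of $\pi$, which we still denote by $\pi$, the $b_\ell$ define a cocycle $b$ of $\Gamma$ satisfying the same identities.

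Under property (T) every cocycle with values in an orthogonal representation is a coboundary \cite[Theorem 2.12.4]{BHV}. Thus $b(s)=\pi(s)v-v$ for some vector $v$, and
\[
2=\sum_{s\in S}\|b(s)\|^2=-2\Big\langle\sum_{s\in S}b(s),v\Big\rangle=0,
\]
a contradiction.

\smallskip
(c) For $q=2$, the number $\beta_1^{(2)}(\Gamma)$ is minus the Euler characteristic of the surface, and (a) applies.

Let $q\ge3$. Choose $\ell$ so large that attaching a $2$-cell to $X$ along each closed walk of length at most $\ell$ gives a simply connected complex. Then $F_\ell/2$ is the spectral density function of the combinatorial Laplacian of this complex, restricted to divergence-free $1$-chains. Let $F^{\rm an}(\lambda)$ be the $\Gamma$-trace of the spectral projection for $[0,\lambda^2]$ of the Hodge Laplacian on coclosed $L^2$ $1$-forms on $\bH^q$. We use the following known facts.
\begin{itemize}
\item For small $\lambda$ we have $F_\ell(\lambda)\le2F^{\rm an}(C\lambda)$. This is the homotopy invariance of spectral density functions near $0$, together with the equivalence of their cellular and analytic versions. Both are due to Gromov--Shubin and Efremov, see \cite[Theorems 2.55 and 2.68]{Luck}.
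\item For $q\ge4$ the spectrum on coclosed $1$-forms is $[(q-3)^2/4,\infty)$, see \cite{Donnelly}.
\item For $q=3$ we have $F^{\rm an}(\lambda)=O(\lambda)$, because the heat trace on $1$-forms decays like $t^{-1/2}$, see \cite{Lott}.
\end{itemize}
By Lemma~\ref{lem:upper}, $\Lambda_n$ is bounded if $q\ge4$, and $\delta_k\le C/k$ if $q=3$.

For the reverse bound when $q=3$, let $\Gamma$ act on the unit ball model of $\bH^3$. Put $g(x)=x\cdot0\in\bR^3$, and let $r(x)$ be the hyperbolic distance from $0$ to $g(x)$. Then $c|x|-C\le r(x)\le C|x|$. At most $Ce^{2j}$ elements have $r(x)\le j$, and the Euclidean distance from $g(x)$ to $g(xs)$ is at most $Ce^{-r(x)}$. Each shell $\{j\le r<j+1\}$ therefore contributes $O(1)$ to the energy, and every coordinate of $g$ has $\EE_k=O(k)$.

By \eqref{eq:decay} and the Borel--Cantelli lemma, $\liminf|Z_t|/t>0$ almost surely. Hence $g(Z_t)$ converges to a point $\xi$ of the unit sphere. If $\xi$ were almost surely constant, conditioning on the first step would show that every generator fixes it. This is impossible for a cocompact lattice. So Lemma~\ref{lem:lower} applies to some coordinate of $g$.

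We conclude that $\delta_k\asymp1/k$ and $\Lambda_n\asymp\log n\asymp\log\log N$ when $q=3$. Theorem~\ref{thm:hyp} completes the proof.
\end{proof}

\begin{remark}\label{rem:product}
Hyperbolicity cannot be omitted from Theorem~\ref{thm:hyp}. Let $\Gamma=\mathbb F_2\times\bZ$, generated by all nontrivial pairs whose coordinates have length at most one. Then $B_n=T\times\{-n,\dots,n\}$, where $T$ is the ball of radius $n$ in the $4$-regular tree. Lemma~\ref{lem:lower}, applied to the indicator of one branch of the tree, gives $\Lambda_n\ge c\log n$.

Nevertheless the resistances in $B_n$ are bounded. Given $(x,t)\in B_n$, let $T_k$ be the set of descendants at distance $k$ of the $k$-th ancestor of $x$, or of the root if $k>|x|$. Let $I_k\ni t$ be nested subintervals of $\{-n,\dots,n\}$ with $\min\{2^k,2n+1\}$ points. The uniform measure on $T_k\times I_k$ can be moved to that on $T_k\times I_{k+1}$ with energy $O(2^k3^{-k})$, and from there to that on $T_{k+1}\times I_{k+1}$ with energy $O((k+1)2^{-k})$. Once $I_k$ is the full interval, move to the fiber over the root, with energy at most $1$. The norms of these flows are summable. Hence $\tcov(B_n)\asymp N\log N$.
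\end{remark}

\section{Voltages: an auxiliary lemma and proof of Theorem \ref{thm:res}(a),(b)}\label{sec:voltage}

A \emph{unit voltage} is a function $f$ on $B_n$ whose gradient along the edges of $B_n$ equals $i^n_{uv}$, for some $u,v\in B_n$. Such a function changes by at most $1$ along each edge, and $f(u)-f(v)=R_n(u,v)$. The next lemma shows that local averages of $f$ change much less.

\begin{lemma}\label{lem:voltage}
Let $f$ be a unit voltage, let $k\ge1$, and suppose that $B(x,2k)\subset B_n$. For all $y,y'\in B(x,1)$ and all nonnegative $j,j'\in\{k-2,k-1\}$,
\[
\big|P^jf(y)-P^{j'}f(y')\big|\le Ca_k .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:res}(a)]
Let $f$ be a unit voltage and $x\in B_n$. It is enough to show that $|f(x)-f(o)|\le C\Lambda_n$.

Take a geodesic $x=x_0,x_1,\dots,x_r=o$, and note that $B(x_j,j)\subset B_n$ for each $j$. Set $k_j=\lfloor j/4\rfloor$ and $f_j=P^{k_j}f(x_j)$, so that $f_0=f(x)$. For $j\le3$ we have $|f_j-f_{j-1}|\le1$. For $4\le j\le r$ we have $2(k_j+1)\le j$. Lemma~\ref{lem:voltage}, with center $x_j$ and $k=k_j+1$, then gives
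\[
|f_j-f_{j-1}|\le Ca_{k_j+1}.
\]
It remains to pass from $f_r=P^{k_r}f(o)$ to $f(o)$. For $1\le i\le k_r$ we have $2(i+1)\le n$. The lemma, with center $o$ and $k=i+1$, gives
\[
|P^if(o)-P^{i-1}f(o)|\le Ca_{i+1}.
\]
Each $a_k$ has been used at most five times. Therefore
\[
|f(x)-f(o)|\le3+C\sum_{k\le n}a_k\le C\Lambda_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}(b)]
We may assume that $\delta_1>0$ and $n\ge8$. Put $m=\lfloor n/2\rfloor$ and $k=\lfloor n/4\rfloor$. By \eqref{eq:doubling} the sequence $(\delta_j)$ decays at most polynomially, and so
\begin{equation}\label{eq:ak}
a_k\le C\delta_k\le C\delta_{2n}.
\end{equation}

For $y\in B_n$ let $b(y)=Qi^n_{oy}$. By linearity of currents and \eqref{eq:excess},
\[
\Phi(x,y):=\|b(y)-b(x)\|^2=R_n(x,y)-R^{\rm w}(x,y)\le R_n(x,y).
\]
If $y\in B_{n-1}$, then $\sum_{y'\sim y}i^n_{yy'}=\nabla\mathbf 1_y$, which is annihilated by $Q$. Thus $b$ is harmonic on $B_{n-1}$. For $x\in B_n$ and $y\in B_{n-1}$ it follows that
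\begin{equation}\label{eq:drift}
L\Phi(x,\cdot)(y)=\sum_{y'\sim y}\Phi(y,y')=\sum_{y'\sim y}R_n(y,y')-2\ge\delta_{2n}.
\end{equation}
The last step is Rayleigh monotonicity, since $B_n\subset B(y,2n)$.

Next we bound the increments of $\Phi(x,\cdot)$. Let $y\in B_m$ and $y'\sim y$. Let $f$ be the unit voltage from $x$ to $y$, and set $h=f-w_{xy}$. By \eqref{eq:wired},
\begin{align*}
\Phi(x,y')-\Phi(x,y)&=\Phi(y,y')+2\ip{Qi^n_{xy}}{i^n_{yy'}}\\
&=\Phi(y,y')+2\big(h(y)-h(y')\big).
\end{align*}
Here $\Phi(y,y')\le\delta_k$, because $B(y,k)\subset B_n$. The function $h$ is harmonic on $B_{n-1}$, so $h=P^{k-1}h$ at both $y$ and $y'$. We have $\|P^{k-1}w_{xy}\|_\infty\le C\rho^k$, and Lemma~\ref{lem:voltage} applies to $f$ since $B(y,2k)\subset B_n$. With \eqref{eq:ak} we obtain
\begin{equation}\label{eq:increment}
|\Phi(x,y')-\Phi(x,y)|\le Ca_k\le C\delta_{2n}.
\end{equation}

Start $Z$ at $o$. Up to time $m$, the nonnegative process $\Phi(x,Z_t)$ has drift at least $\delta_{2n}/(2d)$ by \eqref{eq:drift}, and its increments obey \eqref{eq:increment}. Let $r=m\delta_{2n}/(4d)$, so that $r\ge cn\delta_n$. Azuma's inequality for the martingale part gives
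\[
\bP_o\big(R_n(x,Z_m)<r\big)\le e^{-cn}\qquad\text{for every }x\in B_n .
\]
Let $A$ be a maximal $r$-separated set. Every vertex of $B_n$, and in particular $Z_m$, is at resistance less than $r$ from some point of $A$. Hence $1\le|A|e^{-cn}$.
\end{proof}

\subsection{Truncation: proof of Lemma \ref{lem:voltage}}
Let $f$ be the unit voltage from $u$ to $v$, and let $\mu$ be a median of $f(Z_k)$ under $\bP_x$. For $t>0$ set $g=\min\{(f-\mu)_+,t\}$. On every edge of $B_n$ we have $(\nabla g)^2\le\nabla g\,\nabla f$, whence
\[
\EE_n(g)\le\ip{\nabla g}{i^n_{uv}}=g(u)-g(v)\le t .
\]
Let $Z'$ be an independent copy of $Z$. Since $g(Z'_k)=0$ with probability at least $1/2$, Proposition~\ref{prop:sobolev} yields
\[
\tfrac12\,t^4\,\bP_x\big(f(Z_k)\ge\mu+t\big)\le\bE_x\big[(g(Z_k)-g(Z'_k))^4\big]\le Ca_k^2t^2 .
\]
The same argument applies to $-f$. Thus $\bP_x(|f(Z_k)-\mu|\ge t)\le\min\{1,Ca_k^2/t^2\}$, and integration over $t$ gives
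\[
\bE_x|f(Z_k)-\mu|\le Ca_k .
\]
For $y$ and $j$ as in the lemma, $p_{k-j}(x,y)\ge1/(4d)$, so $p_j(y,\cdot)\le4d\,p_k(x,\cdot)$. Therefore $|P^jf(y)-\mu|\le Ca_k$, and likewise for $y'$ and $j'$. \qed

\section{The tensor square: proof of Proposition \ref{prop:sobolev}}\label{sec:sobolev}

We first claim that for any two flows $\omega,\theta$, any $x\in\Gamma$ and any $t\ge0$,
\begin{equation}\label{eq:tensor}
\bE_x\big[\ip{\omega}{Z_t\theta}^2\big]\le\rho^t\,\|\omega\|^2\|\theta\|^2,
\end{equation}
where $Z_t\theta$ is the translate of $\theta$ by $Z_t$.

Let $\pi$ be the diagonal action of $\Gamma$ on the tensor square of the space of flows. Since $\Gamma$ acts freely on pairs of oriented edges, $\pi$ is contained in a direct sum of copies of the left regular representation. Hence $\Pi=\sum_zp_1(o,z)\pi(z)$ has norm at most $\rho$. The increments of $Z$ are independent, so the left side of \eqref{eq:tensor} equals
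\[
\ip{\omega\otimes\omega}{\pi(x)\Pi^t(\theta\otimes\theta)},
\]
and the claim follows.

Now let $\omega$ equal $\nabla g$ on the edges of $B_n$ and zero elsewhere, so that $\|\omega\|^2=\EE_n(g)$. Write $\omega=\nabla u+Q\omega$ with $u\in\ell^2(\Gamma)$. By \eqref{eq:gap}, $\|u\|_2\le C\|\omega\|$. Set $h=g-u$ on $B_n$, and $\theta_s=Qi^k_{os}$ for $s\in S$.

For $y\in B(x,k)$, the translate $y\,i^k_{os}$ is a unit flow from $y$ to $ys$ supported in $B(y,k)\subset B_n$. Its inner products with $\omega$ and with $\nabla u$ are therefore $g(y)-g(ys)$ and $u(y)-u(ys)$. Subtracting,
\begin{equation}\label{eq:repr}
h(y)-h(ys)=\ip{Q\omega}{y\,i^k_{os}}=\ip{\omega}{y\,\theta_s}.
\end{equation}

By \eqref{eq:excess} we have $\sum_s\|\theta_s\|^2=\delta_k$. In particular the square of \eqref{eq:repr} is at most $\delta_k\|\omega\|^2$. Combining this with \eqref{eq:tensor}, we get for $0\le t<k$
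\[
\bE_x\big[(h(Z_{t+1})-h(Z_t))^4\big]
\le\delta_k\|\omega\|^2\sum_{s\in S}\bE_x\big[\ip{\omega}{Z_t\theta_s}^2\big]
\le\rho^t\,\delta_k^2\,\|\omega\|^4 .
\]
Moreover, by \eqref{eq:decay},
\[
\bE_x\big[u(Z_k)^4\big]\le\rho^k\|u\|_2^4\le C\rho^k\|\omega\|^4 .
\]
Since $g(Z_k)-h(x)=u(Z_k)+\sum_{t<k}(h(Z_{t+1})-h(Z_t))$, Minkowski's inequality gives
\[
\bE_x\big[(g(Z_k)-h(x))^4\big]^{1/4}
\le\Big(C\rho^{k/4}+\frac{\sqrt{\delta_k}}{1-\rho^{1/4}}\Big)\|\omega\|
\le C\sqrt{a_k\,\EE_n(g)} .
\]
This proves the proposition. \qed

\section{Hyperbolic groups: proof of Theorem \ref{thm:res}(c)}\label{sec:hyp}

The bound \eqref{eq:drift} treats all vertices of the ball alike. In a hyperbolic group we can replace $\delta_{2n}$ by a multiple of $\delta_{3k}$ at most vertices of $V_{n-k}$.

Let $m=\lfloor n/2\rfloor$ and $\Omega=\{x:m<|x|<n\}$. Let $\HH$ be the space of functions on $B_n$ that vanish on $B_m$ and are harmonic on $\Omega$. Equip $\HH$ with the inner product given by $\EE_n$, choose an orthonormal basis $(h_i)$, and put $U=\sum_ih_i^2$. Since $h_iLh_i=0$ on $B_{n-1}$,
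\begin{equation}\label{eq:LU}
LU(y)=\sum_{y'\sim y}\sum_i\big(h_i(y)-h_i(y')\big)^2\ge0,\qquad y\in B_{n-1}.
\end{equation}

\begin{proposition}\label{prop:local}
There is $k_0=k_0(\Gamma,S)$ with the following property. Suppose that $k_0\le k<n/8$ and $\delta_{3k}\ge(3k)^{-2}$. Then there is a set $Y\subset V_{n-k}$ such that
\[
\sum_{y\in Y}G(o,y)\le\frac1{4d}
\qquad\text{and}\qquad
LU(y)\ge\frac{\delta_{3k}}{9d}\quad\text{for all }y\in V_{n-k}\setminus Y .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:res}(c)]
For $x\in V_n$, let $g_x\ge0$ be the voltage in $B_n$ when a unit current enters at $x$ and $B_m$ is held at voltage zero. Then $g_x\in\HH$, and the inner product of $g_x$ with any $h\in\HH$ is $h(x)$. Thus
\[
g_x=\sum_ih_i(x)h_i,\qquad U(x)=g_x(x)\le n .
\]
By the Dirichlet principle, for $x,x'\in V_n$,
\begin{equation}\label{eq:sep}
R_n(x,x')\ge\sup_{0\ne h\in\HH}\frac{(h(x)-h(x'))^2}{\EE_n(h)}=U(x)+U(x')-2g_x(x').
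\end{equation}

Let $\nu$ be the law of the first point of $V_n$ visited by $Z$, started at $o$. Let $2d\,G_n(y)$ be the expected time spent at $y$ before that visit. Then $G_n\le G(o,\cdot)$, and $\sum_{y\in V_j}G_n(y)\ge1/(2d)$ for every $j<n$. Dynkin's formula states that
\begin{equation}\label{eq:dynkin}
\int f\,d\nu=f(o)+\sum_{y\in B_{n-1}}G_n(y)\,Lf(y)
\end{equation}
for every function $f$ on $B_n$.

First take $f=g_x$. On $B_{n-1}$ the function $Lg_x$ is nonnegative, is supported on $V_m$, and has sum $1$. Hence, by \eqref{eq:decay},
\begin{equation}\label{eq:offdiag}
\nu\{x':g_x(x')\ge1\}\le\int g_x\,d\nu\le C\rho^m .
\end{equation}

Next take $f=U$. By \eqref{eq:LU} and Proposition~\ref{prop:local},
\begin{equation}\label{eq:diag}
\bar U:=\int U\,d\nu\ge\frac1{36d^2}\sum_{k_0\le k<n/8}\big(\delta_{3k}-(3k)^{-2}\big)\ge c_1\Lambda_n-C_1 .
\end{equation}
In the last step we used $\delta_{3k}\ge\frac18\sum_{j=8k}^{8k+7}\delta_j$.

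If $\Lambda_n<(2C_1+8)/c_1$, then the whole ball, which is $1/d$-separated, is a set of the required kind. Otherwise \eqref{eq:diag} gives $\bar U\ge\max\{4,c_1\Lambda_n/2\}$. Let $W=\{x\in V_n:U(x)\ge\bar U/2\}$. Since $U\le n$ on $V_n$, we have $\nu(W)\ge2/n$.

Choose a maximal set $A\subset W$ such that $g_x(x')<1$ for all distinct $x,x'\in A$. Since $g_x(x')=g_{x'}(x)$, and $g_x(x)\ge2$ on $W$, the sets $\{g_x\ge1\}$ with $x\in A$ cover $W$. By \eqref{eq:offdiag},
\[
|A|\ge\frac{c}{n\rho^m}\ge e^{cn}
\]
for large $n$. By \eqref{eq:sep}, distinct points of $A$ are at resistance at least $\bar U-2\ge c_1\Lambda_n/4$ from each other.
\end{proof}

\subsection{The Green function on cones}
Write $(x|y)=\frac12(|x|+|y|-\dist(x,y))$ for the Gromov product. By hyperbolicity there is an integer $\gamma$ such that the following holds.
\begin{enumerate}
\item[(H)] If $0\le k\le(x|y)$, then the points at distance $k$ from $o$ on any geodesics from $o$ to $x$ and from $o$ to $y$ are within distance $\gamma$ of each other.
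\end{enumerate}

We use two known facts about non-elementary hyperbolic groups. The first is Ancona's inequality, see \cite{Ancona} or \cite[Section 27]{Woess}. If $z$ lies on a geodesic from $x$ to $y$, then
\begin{equation}\label{eq:ancona}
G(x,y)\le C\,G(x,z)\,G(z,y).
\end{equation}
The second is the shadow lemma for harmonic measure \cite{BHM}. For a sufficiently large fixed $r$, let $O(x)$ be the set of endpoints at infinity of geodesic rays from $o$ that meet $B(x,r)$. Then the harmonic measure of $O(x)$, seen from $o$, is comparable to $G(o,x)$. Each boundary point lies in boundedly many of the sets $O(x)$ with $x\in V_j$, and therefore
\begin{equation}\label{eq:sphere}
\sup_{j\ge0}\ \sum_{x\in V_j}G(o,x)<\infty .
\end{equation}

\begin{lemma}\label{lem:cone}
For all $w\in\Gamma$ and all integers $0\le k\le j$,
\[
\sum_{p\in V_j:\ (p|w)\ge k}G(o,p)\le C\rho^k .
\]
\end{lemma}

\begin{proof}
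By (H), the geodesics from $o$ to such points $p$ cross $V_k$ in a set of bounded size. Fix a point $z$ of this set. By \eqref{eq:ancona}, \eqref{eq:sphere} and \eqref{eq:decay}, the points $p$ having a geodesic through $z$ contribute at most
\[
C\,G(o,z)\sum_{p:\ \dist(z,p)=j-k}G(z,p)\le C\rho^k .\qedhere
\]
\end{proof}

\subsection{Localization: proof of Proposition \ref{prop:local}}
Put $K=3k$. We assume $k_0\ge\gamma+2$, and increase $k_0$ twice below. The plan is to take a harmonic function on $B(y,K)$ that witnesses $\delta_K$, and to turn it into an element of $\HH$ without raising its energy.

\smallskip\noindent\emph{Step 1: a harmonic function.}
By \eqref{eq:excess} there is $s\in S$ with $\kappa:=\|Qi^K_{os}\|^2\ge\delta_K/d$. Let $v$ be a voltage on $B_K$ for the current $i^K_{os}$, and set $h=(v-w_{os})/\kappa$. Then $h$ is harmonic on $B_{K-1}$. On the edges of $B_K$ its gradient is $Qi^K_{os}/\kappa$. Consequently
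\begin{equation}\label{eq:h}
\begin{gathered}
h(o)-h(s)=\frac{R_K(o,s)-R^{\rm w}(o,s)}{\kappa}=1,\\
\EE_K(h)\le\frac1\kappa\le\frac d{\delta_K}\le dK^2 .
\end{gathered}
\end{equation}
By the Cauchy--Schwarz inequality along geodesics, the oscillation of $h$ on $B_K$ is at most $CK^{3/2}$.

\smallskip\noindent\emph{Step 2: the exceptional set.}
For $z\in V_k$ let
\[
T(z)=\{x\in B_K:(x|z)\ge k-\gamma\}.
\]
If $x\in T(z)$, then by (H) the point $z$ is within distance $2\gamma$ of the point at distance $k-\gamma$ from $o$ on a fixed geodesic from $o$ to $x$. So each vertex belongs to boundedly many of the sets $T(z)$.

Call $z$ \emph{heavy} if the edges with both ends in $T(z)$ contribute more than $1/(16K)$ to $\EE_K(h)$. By \eqref{eq:h} there are at most $CK^3$ heavy points. Define
\[
Y=\{y\in V_{n-k}:(y^{-1}|z)\ge k\text{ for some heavy }z\}.
\]
Since $G(o,y)=G(o,y^{-1})$, Lemma~\ref{lem:cone} gives $\sum_{y\in Y}G(o,y)\le CK^3\rho^k$. This is at most $1/(4d)$ when $k_0$ is large.

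\smallskip\noindent\emph{Step 3: cutting off.}
Fix $y\in V_{n-k}\setminus Y$, and let $z\in V_k$ lie on a geodesic from $o$ to $y^{-1}$. Then $(y^{-1}|z)=k$, so $z$ is not heavy. Set
\[
\varphi(x)=h(y^{-1}x)-h(z)\quad\text{on }B(y,K),\qquad
J=\{x\in B_n:\dist(x,y)=K\}.
\]
For $x\in J$, the point $p=y^{-1}x$ lies in $V_K$ and satisfies
\begin{equation}\label{eq:neck}
(p|y^{-1})=\tfrac12\big(K+(n-k)-|x|\big)\ge k .
\end{equation}
By (H), a geodesic from $o$ to $p$ crosses $V_k$ at a point $z'$ with $\dist(z,z')\le\gamma$. Join $z$ to $z'$ by a geodesic, and continue along the former geodesic to $p$. This path has length at most $\gamma+2k\le K$. It lies in $T(z)$, since it stays in $B_K$ and its Gromov product with $z$ is at least $k-\gamma$ on the first part and at least $k-\gamma/2$ on the second. After erasing loops, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:small}
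|\varphi|\le\tfrac14\qquad\text{on }J .
\end{equation}

Define $f$ on $B_n$ by
\[
f=\operatorname{sign}(\varphi)\,\big(|\varphi|-\tfrac14\big)_+\quad\text{on }B_n\cap B(y,K),
\qquad f=0\quad\text{elsewhere}.
\]
By \eqref{eq:small}, $f$ vanishes at both ends of every edge of $B_n$ that is not an edge of $B(y,K)$. On the other edges $|\nabla f|\le|\nabla\varphi|$. Hence $\EE_n(f)\le\EE_K(h)\le d/\delta_K$. Also $|f|\le CK^{3/2}$, and $f=0$ on $B_m$ because $n-k-K>m$.

\smallskip\noindent\emph{Step 4: restoring harmonicity.}
Let $\hat f\in\HH$ agree with $f$ on $B_n\setminus\Omega$. By the Dirichlet and maximum principles,
\[
\EE_n(\hat f)\le d/\delta_K,\qquad|\hat f|\le CK^{3/2}.
\]
Start $Z$ at $x\in\{y,ys\}$, and let $\sigma$ be its exit time from $\Omega\cap B(y,K-1)$. Both $\hat f$ and $\varphi$ are harmonic on this set, so
\[
(\hat f-\varphi)(x)=\bE_x\big[(\hat f-\varphi)(Z_\sigma)\big].
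\]
If $Z_\sigma\notin J$, then $Z_\sigma\in V_n$, and there $|\hat f-\varphi|=|f-\varphi|\le1/4$. If $Z_\sigma\in J$, then $|\hat f-\varphi|\le1/4+CK^{3/2}$ at $Z_\sigma$, by \eqref{eq:small}.

We have $G(s,p)\le d\,G(o,p)$ for all $p$. Together with \eqref{eq:neck} and Lemma~\ref{lem:cone}, this gives
\[
\bP_x(Z_\sigma\in J)\le2d\sum_{x'\in J}G(x,x')\le C\rho^k .
\]
Thus $|\hat f(x)-\varphi(x)|\le1/4+CK^{3/2}\rho^k\le1/3$ when $k_0$ is large.

By \eqref{eq:h} we have $\varphi(y)-\varphi(ys)=1$, so $\hat f(y)-\hat f(ys)\ge1/3$. Expanding $\hat f$ in the basis $(h_i)$ and using \eqref{eq:LU}, we arrive at
\[
\frac19\le\EE_n(\hat f)\sum_i\big(h_i(y)-h_i(ys)\big)^2\le\frac d{\delta_K}\,LU(y).
\]
This is the required bound. \qed

\end{document}
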